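\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\N{\mathcal{N}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\SL}{SL}

\title[Nets of quadrics and cubics via classical invariants]{GIT stability of nets of quadric surfaces and plane cubics via classical invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hattori, Papazachariou and Zanardini proved by birational methods that a net of quadric surfaces, its discriminant quartic, and the net of plane cubics obtained by projecting from a base point are GIT (semi)stable simultaneously, provided the quartic is reduced with ADE singularities. We give a short elementary proof, based on the Hilbert--Mumford criterion and the classical invariants of binary quartics and ternary cubics.
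\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A net $\N$ of quadrics in $\P^3$ with a marked base point $p$ gives rise to two plane objects. One is the discriminant quartic $\Delta(\N)$. The other is the linear system $G(\N,p)$ of cubics through the projections from $p$ of the remaining base points. Each of the three objects poses its own problem in geometric invariant theory (GIT), and Hattori, Papazachariou and Zanardini \cite{HPZ} showed that the three problems have the same answer. The purpose of this paper is to give an elementary proof of their theorem.

\begin{thm}[{cf.~\cite[Theorem 1.1]{HPZ}}]\label{thm:main}
Suppose that the discriminant of a net $\N$ of quadrics in $\P^3$ is a reduced quartic, and let $p\in\P^3$ be any base point of $\N$. Then $G(\N,p)$ is a net of plane cubics with seven base points, possibly infinitely near, and the following conditions are equivalent.
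\begin{enumerate}[(i)]
\item $\N$ is stable (resp.~semistable) under $\SL(4)$.
\item $G(\N,p)$ is stable (resp.~semistable) under $\SL(3)$.
\item $\Delta(\N)$ is stable (resp.~semistable) under $\SL(3)$.
\end{enumerate}
\end{thm}

In \cite{HPZ} the quartic is also assumed to have ADE singularities, a hypothesis we never use. Our comparison of (i) and (iii) needs no hypothesis at all, so we also recover \cite[Corollary 1.1.1]{HPZ}.

\begin{cor}[= Theorem \ref{thm:general}(1)]\label{cor:main}
An arbitrary net of quadrics in $\P^3$ is stable (resp.~semistable) exactly when its discriminant is nonzero and stable (resp.~semistable).
\end{cor}

The proof in \cite{HPZ} translates stability into conditions on the singularities of three log pairs. It compares these using toric valuations, inversion of adjunction and the canonical bundle formula for lc-trivial fibrations, and closes the cycle of implications by a case analysis of nets. The corollary is obtained there with the additional help of a computer classification of unstable nets. None of this is needed below, and neither is the classification of (semi)stable quartics. The characterizations by log canonicity in \cite[Theorems 1.3 and 1.4]{HPZ} are bypassed, not reproved.

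\vspace{2mm}
\noindent{\bf Main idea of the proof of Theorem \ref{thm:main}.}
Two groups act on a basis of a net: one substitutes the variables, and the other changes the basis. We eliminate the first group by passing to invariants. A compactness argument (Lemma \ref{lem:transfer}) shows that it is enough to use a set of invariants whose common zeros are unstable for that group.

\vspace{2mm}
\noindent{\bf The $\N$--$\Delta(\N)$ correspondence.}
For three quadrics in four variables, the coefficients of the discriminant form such a set (Lemma \ref{lem:quadrics}). This gives Corollary \ref{cor:main}.

\vspace{2mm}
\noindent{\bf The $G(\N,p)$--$\Delta(\N)$ correspondence.}
For three plane cubics, we use the Aronhold invariants $S$ and $T$ of a variable member of their span (Lemma \ref{lem:cubics}). These are ternary forms of degrees four and six. For $G(\N,p)$ they coincide with the contravariants $I_\Delta$ and $J_\Delta$ of the discriminant, which record the invariants of its line sections (Proposition \ref{prop:identity}). What remains is a statement about quartics alone.

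\begin{prop}[= Proposition \ref{prop:quartics}]
A ternary quartic $F$ is stable (resp.~semistable) if and only if the pair $(I_F,J_F)$ is.
\end{prop}

Several ingredients have a long history. Lemma \ref{lem:transfer} is a metric form of Hilbert's theorem that a ring of invariants is finite over any homogeneous invariants defining the null cone \cite{Hil}, and we prove it with the minimal vectors of Kempf and Ness \cite{KN}. The link between Hilbert's theorem and linear subspaces of the null cone is developed in \cite{LMP}. The passage from a net to its basis is due to Wall \cite{Wall83}, who also proved the analogue of Corollary \ref{cor:main} for conics \cite{Wall77}. We claim no novelty for Lemma \ref{lem:quadrics}; see \cite{Wall78,BD} for tuples of quadratic forms. Proposition \ref{prop:identity} is the classical compatibility between the invariants of different models of a genus one curve \cite{AKM,Fis}, and the pair $(I_F,J_F)$ appears as Weierstrass data for smooth $F$ in \cite{ACPS}. Comparing a linear system of cubics with its Weierstrass data follows the spirit of Miranda's work on pencils \cite{Mir80,Mir81}. According to \cite[Remark 5.3]{HPZ}, the implication (i)$\Rightarrow$(iii) was also found by Liu and Zhao.

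\subsection*{Organization of the paper}
Section \ref{sec:background} lists the standard facts we use and proves the compactness lemma. Section \ref{sec:gale} constructs $G(\N,p)$ and computes its invariants. Section \ref{sec:git} treats quadrics, cubics and quartics in turn, and Section \ref{sec:proof} assembles the proof. Section \ref{sec:questions} raises a question.

\section{Background and notations}\label{sec:background}

The ground field is $\C$, and the following conventions are in force.

\begin{enumerate}[({N}1)]
\item For a triple of forms $f=(f_1,f_2,f_3)$ and $u\in\C^3$, we put $f_u=\sum u_if_i$.
\item The determinant of a quadratic form is that of its Hessian matrix. For a triple $Q$ of quadratic forms in $x,y,z,w$, we put $\Delta_Q(u)=\det Q_u$. If $Q$ is a basis of $\N$, this is an equation of $\Delta(\N)$.
\item A form is \emph{reduced} if it is nonzero and has no repeated factor.
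\item A finite subscheme of a smooth $n$-fold is \emph{curvilinear} if its tangent spaces have dimension at most one. At each of its points its ideal is then $(t_1,\dots,t_{n-1},t_n^k)$ in suitable analytic coordinates. Blowing up the point and dividing by the equation of the exceptional divisor replaces $k$ by $k-1$. Thus a curvilinear scheme of length $s$ amounts to $s$ points, arranged in chains of infinitely near points.
\end{enumerate}

\subsection{Geometric invariant theory}

Let $H$ be a product of special linear groups, acting linearly on a finite-dimensional vector space. A vector $v$ is \emph{unstable} if $0\in\overline{Hv}$, and \emph{semistable} otherwise. It is \emph{stable} if its orbit is closed and its stabilizer is finite. A hypersurface or a net is (semi)stable when its equation or its Pl\"ucker vector is. We use two standard facts \cite[Chapters 0--2]{GIT}.

\begin{enumerate}[({G}1)]
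\item Orbit closures may be taken in the Euclidean topology. A vector $v$ is stable if and only if its orbit map is proper, that is, every sequence $h_n\in H$ with $h_nv$ bounded is itself bounded.
\item (Hilbert--Mumford.) A tuple of forms in $n$ variables is unstable (resp.~not stable) under $\SL(n)$ if and only if there are coordinates and integer weights for them, with sum zero and not all zero, such that every monomial occurring in the tuple has positive (resp.~nonnegative) weight.
\end{enumerate}

\begin{lema}\label{lem:transfer}
Let $H$ and $K$ be products of special linear groups, $X$ a representation of $H\times K$, and $Y=\bigoplus Y_j$ a sum of representations of $H$. Let $\Phi=(\Phi_j)\colon X\to Y$ be a $K$-invariant, $H$-equivariant polynomial map, with $\Phi_j$ homogeneous of degree $d_j>0$. Suppose that every zero of $\Phi$ is $K$-unstable. Then, for $v\in X$:
\begin{enumerate}
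\item $v$ is $(H\times K)$-semistable if and only if $\Phi(v)$ is $H$-semistable;
\item $v$ is $(H\times K)$-stable if and only if $\Phi(v)$ is $H$-stable and $v$ is $K$-stable.
\end{enumerate}
\end{lema}

\begin{proof}
Choose norms and put $|y|=\max_j\|y_j\|^{1/d_j}$ for $y\in Y$. The set
\[
X_{\min}=\{v\in X:\|kv\|\ge\|v\|\text{ for all }k\in K\}
\]
is a closed cone. Its unit vectors form a compact set of $K$-semistable vectors, on which $\Phi$ has no zero. By homogeneity, there is a constant $c$ with $\|v\|\le c|\Phi(v)|$ on $X_{\min}$. For any $v\in X$, a shortest vector of $\overline{Kv}$ lies in $X_{\min}$ and has the same image as $v$. Hence $\inf_{k}\|kv\|\le c|\Phi(v)|$ on all of $X$. In particular, for every sequence $h_n\in H$ there are $k_n\in K$ with
\begin{equation}\label{eq:bound}
\|(h_n,k_n)v\|\le c\,|h_n\Phi(v)|+1/n.
\end{equation}

By \eqref{eq:bound}, if $\Phi(v)$ is unstable, then so is $v$. The converse holds because $\Phi$ is continuous and $\Phi(0)=0$. This proves (1).

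For (2) we use (G1). If $v$ is stable, then it is $K$-stable, and \eqref{eq:bound} shows that $h_n$ is bounded whenever $h_n\Phi(v)$ is. Conversely, let $\Phi(v)$ be stable, $v$ be $K$-stable, and $(h_n,k_n)v$ be bounded. Then $h_n\Phi(v)$ is bounded, so $h_n$ and $h_n^{-1}$ are. Hence $k_nv$ is bounded, and so is $k_n$.
\end{proof}

Triples of forms of a fixed degree in $n$ variables carry an action of $\SL(3)\times\SL(n)$, where the first factor takes linear combinations and the second substitutes the variables.

\begin{cor}[cf.~\cite{Wall83}]\label{cor:basis}
A net with basis $f$ is stable (resp.~semistable) under $\SL(n)$ if and only if $f$ is so under $\SL(3)\times\SL(n)$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:transfer} with $K=\SL(3)$, $H=\SL(n)$ and $\Phi(f)=f_1\wedge f_2\wedge f_3$. A dependent triple is $K$-equivalent to one with $f_3=0$, so it is $K$-unstable. An independent triple is $K$-stable, since $k\mapsto kf$ is an injective linear map on $3\times3$ matrices.
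\end{proof}

\subsection{Binary quartics and ternary cubics}

The following facts are classical; see \cite[Chapter 10]{Dol} and \cite{Fis}.

\begin{enumerate}[({F}1)]
\item A binary quartic $\sum_i a_ix^{4-i}y^i$ has the $\SL(2)$-invariants
\begin{align*}
I&=12a_0a_4-3a_1a_3+a_2^2,\\
J&=72a_0a_2a_4+9a_1a_2a_3-27a_0a_3^2-27a_1^2a_4-2a_2^3.
\end{align*}
It is reduced if and only if $4I^3\ne J^2$. It is divisible by the cube of a linear form if and only if $I=J=0$.
\item A ternary cubic has $\SL(3)$-invariants $S$ and $T$ of degrees $4$ and $6$. We scale them so that $S=-48A$ and $T=-1728B$ on $y^2z-x^3-Axz^2-Bz^3$. If $4S^3\neq T^2$, then the cubic is smooth and stable. If $S=T=0$, then it has a \emph{non-nodal singular point}. This means that, with the point at $(0:0:1)$, the cubic reads $z\,m(x,y)^2+g(x,y)$, where $m$ and $g$ may be zero.
\end{enumerate}

Let $F$ be a ternary quartic and $u,v\in\C^3$. The invariants of the binary quartic $F(su+tv)$ are $\SL(2)$-invariant polynomials in the pair $(u,v)$, hence polynomials in its $2\times2$ minors. We may therefore define ternary forms $I_F$ and $J_F$, of degrees $4$ and $6$, by
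\[
I_F(u\times v)=I\bigl(F(su+tv)\bigr),\qquad J_F(u\times v)=J\bigl(F(su+tv)\bigr).
\]
They are forms on the dual plane, and $F\mapsto(I_F,J_F)$ is an $\SL(3)$-equivariant polynomial map. The standard and dual actions of $\SL(3)$ differ by an automorphism of the group, so they define the same notion of (semi)stability for a tuple of ternary forms.

\section{From nets of quadrics to nets of cubics}\label{sec:gale}

Let $Q$ be a triple of quadratic forms in $x,y,z,w$. If $p=(0:0:0:1)$ is a base point, we write
\begin{equation}\label{eq:C}
Q_i=w\,\ell_i(x,y,z)+q_i(x,y,z),\qquad C=\ell\times q.
\end{equation}
Thus $C$ is the triple of cubics $(\ell_2q_3-\ell_3q_2,\ \ell_3q_1-\ell_1q_3,\ \ell_1q_2-\ell_2q_1)$.

Two degenerate shapes of $Q$ will occur repeatedly.
\begin{enumerate}
\item[(a)] The monomials $z^2,zw,w^2$ are absent. Then, for a $2\times 2$ matrix $M_u$ depending linearly on $u$,
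\[
Q_u=g_u(x,y)+(x,y)\,M_u\,(z,w)^t\quad\text{and}\quad\Delta_Q(u)=(\det M_u)^2.
\]
\item[(b)] The monomials $yw,zw,w^2$ are absent. Then
\[
Q_u=x\,m_u(x,y,z)+c_u\,xw+g_u(y,z)\quad\text{and}\quad\Delta_Q(u)=-c_u^2\det g_u.
\]
\end{enumerate}
In neither case is $\Delta_Q$ reduced. In suitable coordinates, $Q$ has shape (a) if its base locus contains a line. It has shape (b) if at some base point the differentials $\ell_i$ span a space of dimension at most one.

\subsection{The seven base points}

Let $\sigma\colon\mathrm{Bl}_p\P^3\to\P^3$ be the blowing up, $E$ its exceptional divisor, and $\pi\colon\mathrm{Bl}_p\P^3\to\P^2$ the projection from $p$. The base points remaining after $p$ is removed form the scheme $Z'=Q_1'\cap Q_2'\cap Q_3'$, where $Q_i'=\sigma^*Q_i-E$. As in \cite[Section 3.1]{HPZ}, $G(\N,p)$ is the linear system of all cubics containing $\pi(Z')$.

\begin{prop}\label{prop:seven}
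Let $Q$ be a basis of a net $\N$ with reduced discriminant, and let $p=(0:0:0:1)$ be a base point. Then $Z'$ is curvilinear of length seven, $\pi$ maps it isomorphically onto the scheme $\Gamma=\{C_1=C_2=C_3=0\}$, and $C$ is a basis of $G(\N,p)$.
\end{prop}

\begin{proof}
Shapes (a) and (b) are excluded in every coordinate system. We first show that the base scheme $Z$ of $\N$ is finite, borrowing an idea from the proof of \cite[Proposition 3.13]{HPZ}. Suppose that $Z$ contains an irreducible curve $R$, which cannot be a line. At each point of $R$ the three differentials are dependent, so some member $Q_u$ is singular there. Then $u$ is a singular point of $\Delta(\N)$. Indeed, in coordinates \eqref{eq:C} centered at that point of $R$, every term of $\det Q_u$ contains two coefficients of $\ell_u$ as factors.

A reduced curve has finitely many singular points, so a single member $Q_u$ is singular along all of $R$. The singular locus of a quadric is linear, so $Q_u=h^2$ and $R$ lies in the plane $h=0$. At most one conic in this plane contains $R$, so $\N$ has a second member of the form $hh'$. Both members are singular at a point of $R\cap\{h'=0\}$. This gives shape (b), a contradiction.

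By B\'ezout's theorem $Z$ has length eight, and it is curvilinear because (b) is excluded. By (N4), $Z'$ is curvilinear of length seven.

Locally over $\P^2$, the $\P^1$-bundle $\pi$ has fiber coordinates $(s:w)$ in which $\sigma=(sx:sy:sz:w)$ and $Q_i'=\{w\ell_i+sq_i=0\}$. Since $Z$ contains no line, at each point of $\P^2$ some pair $(\ell_i,q_i)$ is nonzero. Near that point $Q_i'$ is the section $(s:w)=(\ell_i:-q_i)$, and $Z'$ is cut out on this section by the two minors $\ell_iq_j-\ell_jq_i$ with $j\ne i$. Locally these two generate the third, because $\sum\ell_kC_k=\sum q_kC_k=0$. Hence $\pi$ induces an isomorphism $Z'\cong\Gamma$.

Finally, the maximal minors of the $2\times3$ matrix with rows $\ell$ and $q$ vanish in codimension two. The Hilbert--Burch theorem \cite[Theorem 20.15]{Eis} says that the rows then freely generate the relations among the minors. This gives an exact sequence
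\[
0\to\mathcal O_{\P^2}(-1)\oplus\mathcal O_{\P^2}(-2)\to\mathcal O_{\P^2}^{\oplus3}\xrightarrow{\ C\ }\mathcal I_\Gamma(3)\to0.
\]
The left term has no cohomology, so $C$ is a basis of $\mathrm H^0(\mathcal I_\Gamma(3))$.
\end{proof}

\subsection{The common invariants}

\begin{prop}\label{prop:identity}
Let $Q$ and $C$ be as in \eqref{eq:C}, and put $\Delta=\Delta_Q$. Then $S(C_\theta)=I_\Delta(\theta)$ and $T(C_\theta)=J_\Delta(\theta)$ for all $\theta\in\C^3$.
\end{prop}

\begin{proof}
For $\theta=u\times v$ we have $C_\theta=\ell_uq_v-\ell_vq_u$ and $\Delta(su+tv)=\det(sQ_u+tQ_v)$. It therefore suffices to take any two forms $Q_i=w\ell_i+q_i$, $i=1,2$, and to prove
\[
S(f)=I(D),\quad T(f)=J(D),\qquad\text{where } f=\ell_1q_2-\ell_2q_1,\quad D=\det(sQ_1+tQ_2).
\]
These are polynomial identities, so we may assume that $\ell_1,\ell_2$ are independent and $f$ is smooth. We are free to substitute linearly in $x,y,z$, to replace $w$ by $cw+m(x,y,z)$, and to change the basis $Q_1,Q_2$. Indeed, such an operation of determinant $\delta$ multiplies both sides of the first identity by $\delta^4$, and both sides of the second by $\delta^6$.

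The point $\ell_1=\ell_2=0$ lies on the cubic $f$. Put $f$ in Weierstrass form, using a flex different from this point, and translate the point to $(0:0:1)$. After changing the basis and rescaling $w$, we have $\ell_1=x$, $\ell_2=y$ and
\[
f=y^2z+eyz^2-x^3-ax^2z-bxz^2.
\]
The equation $f=xq_2-yq_1$ determines $(q_1,q_2)$ up to adding $(mx,my)$, which is the effect of $w\mapsto w+m$. So we may take $q_1=-yz-ez^2$ and $q_2=-x^2-axz-bz^2$. Then
\[
D=\begin{vmatrix}-2t&0&-at&s\\0&0&-s&t\\-at&-s&-2(es+bt)&0\\s&t&0&0\end{vmatrix}
=s^4-2as^2t^2-4est^3+(a^2-4b)t^4,
\]
so $I(D)=16a^2-48b$ and $J(D)=-128a^3+576ab-432e^2$. Completing the square and the cube brings $f$ to the form in (F2), with $A=b-a^2/3$ and $B=e^2/4-ab/3+2a^3/27$. This gives the same values for $S(f)$ and $T(f)$.
\end{proof}

\section{GIT stability of quadrics, cubics and quartics}\label{sec:git}

In this section, groups act only by substitution of the variables. We will twice use that a vector space consisting of squares of linear forms has dimension at most one.

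\subsection{Triples of quadrics and of cubics}

\begin{lema}\label{lem:quadrics}
Let $Q$ be any triple of quadratic forms in $x,y,z,w$.
\begin{enumerate}
\item If $\Delta_Q=0$, then $Q$ is $\SL(4)$-unstable.
\item If $\Delta_Q$ is reduced, then $Q$ is $\SL(4)$-stable.
\end{enumerate}
\end{lema}

\begin{proof}
(1) We may assume $Q\ne0$. By Bertini's theorem, the singular locus of a general member $Q_u$ consists of base points. If it contains a line, then $Q$ has shape (a). Otherwise we may take this member to be $x^2+y^2+z^2$, and write $Q$ as in \eqref{eq:C}. For any member $Q_v$, with $\ell_v=c_1x+c_2y+c_3z$, the coefficient of $t^2$ in $\det(x^2+y^2+z^2+tQ_v)$ is $-4(c_1^2+c_2^2+c_3^2)$, and it must vanish. A smooth conic contains no line, so the $\ell_i$ span a space of dimension at most one, and $Q$ has shape (b).

In shape (a), the $M_u$ form a linear space of singular $2\times2$ matrices, so they have a common right or left kernel vector. In shape (b), either all $c_u$ vanish, or all $g_u$ are squares and hence multiples of one square. In every case we can change coordinates so that either $w$ does not occur in $Q$, or all $Q_i$ lie in the ideal $(x,y^2)$. The weights $(1,1,1,-3)$ and $(5,1,-3,-3)$, respectively, show that $Q$ is unstable.

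(2) Suppose that $Q$ is not stable, and let $r_1\ge r_2\ge r_3\ge r_4$ be weights for $x,y,z,w$ as in (G2). Since $r_3+r_4<0$, the monomials $zw$ and $w^2$ are absent. If $r_3<0$, then $z^2$ is absent too, and $Q$ has shape (a). If $r_3\ge0$, then $r_2+r_4=-r_1-r_3<0$, so $yw$ is absent and $Q$ has shape (b). Hence $\Delta_Q$ is not reduced.
\end{proof}

\begin{lema}\label{lem:cubics}
Let $C$ be any triple of ternary cubics.
\begin{enumerate}
\item If $S(C_\theta)=T(C_\theta)=0$ for all $\theta$, then $C$ is $\SL(3)$-unstable.
\item If $4S(C_\theta)^3\ne T(C_\theta)^2$ for some $\theta$, then $C$ is $\SL(3)$-stable.
\end{enumerate}
\end{lema}

\begin{proof}
(1) We may assume $C\neq0$. By (F2), every $C_\theta$ has a non-nodal singular point. We claim that one point serves for all $\theta$. Let $D$ be the fixed part of the linear system. If $D$ has a multiple component, take any point of that component. Otherwise, let $\Sigma$ be the finite set consisting of the singular points of $D$ and the base points of the moving part. By Bertini's theorem on $\P^2\setminus\Sigma$ and on $D\setminus\Sigma$, a general member of the moving part is smooth and transverse to $D$ outside $\Sigma$. So a general $C_\theta$ has a non-nodal singular point in $\Sigma$. Having one at a given point is a closed condition on $\theta$, and $\C^3$ is irreducible, so the claim follows.

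Place the common point at $(0:0:1)$. The coefficients of $z$ in the $C_\theta$ form a vector space of squares, so we may assume $C_i=c_iy^2z+g_i(x,y)$ for all $i$. The weights $(1,4,-5)$ show that $C$ is unstable.

(2) Weights as in (G2) for the triple $C$ would also serve for the cubic $C_\theta$, which is stable by (F2).
\end{proof}

\subsection{Plane quartics and their contravariants}

\begin{prop}\label{prop:quartics}
A ternary quartic $F$ is stable (resp.~semistable) if and only if the pair $(I_F,J_F)$ is.
\end{prop}

\begin{proof}
The map $F\mapsto(I_F,J_F)$ is continuous and equivariant, and it sends $0$ to $0$. By (G1), if $F$ is not stable (resp.~unstable), then the same holds for the pair.

Conversely, suppose that the pair is not stable (resp.~unstable). A quartic with a point of multiplicity at least three is unstable: place the point at $(1:0:0)$ and use the weights $(-2,1,1)$. So we assume that $F$ has no such point.

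Choose coordinates $\xi,\eta,\zeta$ on the dual plane and weights $r_1\ge r_2\ge r_3$ as in (G2). Let $x,y,z$ be the dual coordinates, and put $P=(1:0:0)$. A general line through $P$ meets $F$ at $P$ with multiplicity $\operatorname{mult}_PF$, and by Bertini's theorem it is transverse to $F_{\mathrm{red}}$ elsewhere. All its intersection multiplicities with $F$ are thus at most two. The lines through $P$ are those with $\xi=0$, so by (F1) some monomial in $\eta,\zeta$ alone occurs in $I_F$ or $J_F$. Hence $r_2\ge0$ (resp.~$r_2>0$).

The monomial $\xi^i\eta^j\zeta^k$ has weight $r_1(i-k)+r_2(j-k)$. If $i+j\le k$ and $k>0$, this is negative unless $i=k$, $j=0$ and $r_2=0$. With $\m=(\xi,\eta)$, we conclude that
\begin{equation}\label{eq:orders}
I_F(\xi,\eta,1)\equiv\alpha\xi^2 \pmod{\m^3},\qquad J_F(\xi,\eta,1)\equiv\beta\xi^3\pmod{\m^4}
\end{equation}
for constants $\alpha,\beta$, both of which vanish in the unstable case. The left-hand sides are the invariants $I$ and $J$ of the binary quartic
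\[
F(x,y,-\xi x-\eta y)=\sum_i a_i(\xi,\eta)\,x^{4-i}y^i.
\]
Write $F\equiv f_4(x,y)+zf_3(x,y)\pmod{z^2}$. Setting $\xi=\eta=0$ shows that $f_4$ is divisible by a cube.

\smallskip
\emph{Case I: $f_4=0$.} The lowest order terms of \eqref{eq:orders} say that $(-\xi x-\eta y)f_3$ has invariants $\alpha\xi^2$ and $\beta\xi^3$. So $yf_3$ is divisible by a cube, and $f_3$ by a square. In the unstable case $mf_3$ is divisible by a cube for every linear form $m$, and hence so is $f_3$. After a linear change of $x,y$, we have $y^2\mid f_3$ (resp.~$y^3\mid f_3$). The weights $(-1,0,1)$ (resp.~$(-4,-1,5)$) show that $F$ is not stable (resp.~unstable).

\smallskip
\emph{Case II: $f_4\ne0$.} After a linear change of $x,y$, we have $f_4=xy^3$ or $f_4=y^4$. This change acts linearly on $\xi,\eta$, so we still have $I\in\m^2$ and $J\in\m^3$ (resp.~$I\in\m^3$ and $J\in\m^4$). Let $b,c,d,e$ be the coefficients of $x^3z$, $x^2yz$, $x^2z^2$, $xy^2z$ in $F$. Since $\operatorname{mult}_PF\le2$, the numbers $b,c,d$ are not all zero. We have
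\[
a_0\in-b\xi+d\xi^2+\m^3,\qquad a_1\in-c\xi-b\eta+\m^2,\qquad a_2\in-e\xi-c\eta+\m^2.
\]

If $f_4=xy^3$, then $a_3\in1+\m$ and the other $a_i$ lie in $\m$. By (F1), $I\equiv-3a_1\pmod{\m^2}$ and $J\equiv-27a_0a_3^2\pmod{\m^3}$. So $a_1\in\m^2$ and $a_0\in\m^3$. This gives $b=c=d=0$, a contradiction.

Hence $f_4=y^4$, so $a_4\in1+\m$ and the other $a_i$ lie in $\m$. From $I\equiv12a_0\pmod{\m^2}$ we get $a_0\in\m^2$. Then $J\equiv-27a_1^2\pmod{\m^3}$, so $a_1\in\m^2$. Thus $b=c=0$, and the weights $(-1,0,1)$ show that $F$ is not stable. Moreover,
\[
I\equiv(12d+e^2)\,\xi^2\pmod{\m^3},\qquad J\equiv(2e^3-72de)\,\xi^3\pmod{\m^4}.
\]
These two coefficients vanish together only when $d=e=0$. Since $d\neq0$, the unstable case does not occur in Case II.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

We compare the three notions of stability without any assumption on the discriminant.

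\begin{thm}\label{thm:general}
Let $\N$ be any net of quadrics in $\P^3$, with basis $Q$, and put $\Delta=\Delta_Q$.
\begin{enumerate}
\item $\N$ is stable (resp.~semistable) if and only if $\Delta$ is.
\item Suppose that $p=(0:0:0:1)$ is a base point and that the cubics $C_i$ of \eqref{eq:C} span a net $\mathcal M$. Then $\mathcal M$ is stable (resp.~semistable) if and only if $\Delta$ is.
\end{enumerate}
\end{thm}

\begin{proof}
First note that a stable quartic is reduced. Indeed, in suitable coordinates a nonreduced quartic is divisible by $x^2$ or equals $(xz-y^2)^2$, and the weights $(1,0,-1)$ show that it is not stable.

By Corollary \ref{cor:basis} we may replace each net by its basis. We apply Lemma \ref{lem:transfer} to the space of triples, where now $K$ substitutes the variables and $H=\SL(3)$ takes linear combinations.

(1) Take $\Phi(Q)=\Delta_Q$. By Lemma \ref{lem:quadrics}(1), the hypothesis of Lemma \ref{lem:transfer} holds. By Lemma \ref{lem:quadrics}(2), $Q$ is $K$-stable whenever $\Delta$ is stable. Both assertions follow.

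(2) Take $\Phi(C)$ to be the pair of forms $\theta\mapsto S(C_\theta)$ and $\theta\mapsto T(C_\theta)$. By Lemma \ref{lem:cubics}(1), the hypothesis of Lemma \ref{lem:transfer} holds. For our triple, $\Phi(C)=(I_\Delta,J_\Delta)$ by Proposition \ref{prop:identity}, and by Proposition \ref{prop:quartics} this pair is (semi)stable exactly when $\Delta$ is. It remains to see that $C$ is $K$-stable when $\Delta$ is stable. In that case $\Delta$ is reduced, so a general line $\theta$ meets it in four distinct points. Then $4I_\Delta(\theta)^3\ne J_\Delta(\theta)^2$, and Lemma \ref{lem:cubics}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose coordinates with $p=(0:0:0:1)$. By Proposition \ref{prop:seven}, $G(\N,p)$ is the net spanned by $C_1,C_2,C_3$, and its base scheme is curvilinear of length seven. The two parts of Theorem \ref{thm:general} give (i)$\Leftrightarrow$(iii) and (ii)$\Leftrightarrow$(iii).
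\end{proof}

\section{Further questions}\label{sec:questions}

Proposition \ref{prop:quartics} is not an instance of Lemma \ref{lem:transfer}, because $I_F$ and $J_F$ both vanish when $F$ contains a triple line. This is why it needed a computation, and it would be interesting to know how special that computation is.

\begin{que}
The invariants of binary forms of degree $d$ define contravariants of plane curves of degree $d$ by restriction to lines. For which $d\geq5$ is the (semi)stability of a curve equivalent to that of the tuple of contravariants coming from a set of homogeneous generators?
\end{que}

\begin{thebibliography}{99}

\bibitem{ACPS} H.~Ahmadinezhad, I.~Cheltsov, J.~Park and C.~Shramov, \emph{Double Veronese cones with 28 nodes}, arXiv:1910.10533.

\bibitem{AKM} S.~Y.~An, S.~Y.~Kim, D.~C.~Marshall, S.~H.~Marshall, W.~G.~McCallum and A.~R.~Perlis, \emph{Jacobians of genus one curves}, J. Number Theory \textbf{90} (2001), 304--315.

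\bibitem{BD} M.~B\"urgin and J.~Draisma, \emph{The Hilbert null-cone on tuples of matrices and bilinear forms}, Math. Z. \textbf{254} (2006), 785--809.

\bibitem{Dol} I.~Dolgachev, \emph{Lectures on invariant theory}, Cambridge University Press, 2003.

\bibitem{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem{Fis} T.~Fisher, \emph{The invariants of a genus one curve}, Proc. London Math. Soc. \textbf{97} (2008), 753--782.

\bibitem{HPZ} M.~Hattori, T.~S.~Papazachariou and A.~Zanardini, \emph{Nets of quadric surfaces and plane cubics and their GIT stability}, arXiv:2603.17521.

\bibitem{Hil} D.~Hilbert, \emph{\"Uber die vollen Invariantensysteme}, Math. Ann. \textbf{42} (1893), 313--373.

\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

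\bibitem{LMP} M.~Losik, P.~W.~Michor and V.~L.~Popov, \emph{On polarizations in invariant theory}, J. Algebra \textbf{301} (2006), 406--424.

\bibitem{Mir80} R.~Miranda, \emph{On the stability of pencils of cubic curves}, Amer. J. Math. \textbf{102} (1980), 1177--1202.

\bibitem{Mir81} R.~Miranda, \emph{The moduli of Weierstrass fibrations over $\P^1$}, Math. Ann. \textbf{255} (1981), 379--394.

\bibitem{GIT} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem{Wall77} C.~T.~C.~Wall, \emph{Nets of conics}, Math. Proc. Cambridge Philos. Soc. \textbf{81} (1977), 351--364.

\bibitem{Wall78} C.~T.~C.~Wall, \emph{Nets of quadrics, and theta-characteristics of singular curves}, Philos. Trans. Roy. Soc. London Ser. A \textbf{289} (1978), 229--269.

\bibitem{Wall83} C.~T.~C.~Wall, \emph{Geometric invariant theory of linear systems}, Math. Proc. Cambridge Philos. Soc. \textbf{93} (1983), 57--62.

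\end{thebibliography}

\end{document}
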